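\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the sharp Korn inequalities\\ for cylindrical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky and Harutyunyan proved that the Korn constant of a circular cylindrical shell of thickness $h$ is of order $h^{3/2}$, and found the sharp exponents for the individual components of the gradient. We give a short, self-contained proof of these results. The estimates for harmonic functions at the core of the earlier proofs are replaced by one identity, obtained by stretching each half of the wall to the full thickness and integrating by parts. The proof assumes no form of Korn's inequality. It also needs weaker boundary conditions: only the circumferential displacement has to vanish at the ends.
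\end{abstract}

\section{Introduction}

Let $0<h\le1$ and $L>0$. In cylindrical coordinates $(r,\theta,z)$ the shell is
\[
\Omega=I\times\mathbb T\times(0,L),\qquad I=(1-h/2,\,1+h/2),\qquad \mathbb T=\mathbb R/2\pi\mathbb Z .
\]
Write $u,v,w$ for the radial, circumferential and axial components of a displacement $\phi\in H^1(\Omega;\mathbb R^3)$. The subscripts $r,\theta,z$ denote partial derivatives. In the cylindrical frame,
\begin{equation}\label{grad}
\nabla\phi=\begin{pmatrix}
u_r&(u_\theta-v)/r&u_z\\
v_r&(v_\theta+u)/r&v_z\\
w_r&w_\theta/r&w_z
\end{pmatrix},\qquad e=e(\phi)=\tfrac12(\nabla\phi+\nabla\phi^T).
\end{equation}
We use the norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$ of $L^2(\Omega,dr\,d\theta\,dz)$. Since $\frac12\le r\le\frac32$, this norm is uniformly equivalent to the one defined by Euclidean volume. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $L$.

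\begin{theorem}\label{main}
Let $0<h\le 1$.
\begin{enumerate}
\item[(a)] If $\phi\in H^1(\Omega;\mathbb R^3)$ and $v=0$ at $z=0$ and $z=L$, then
\begin{align}
\|\nabla\phi\|^2&\lesssim h^{-3/2}\|e\|^2,\label{K1}\\
\|v_z\|^2&\lesssim h^{-1/2}\|e\|^2,\label{K2}\\
\|u_z\|^2&\lesssim h^{-1}\|e\|^2.\label{K3}
\end{align}
\item[(b)] There is a smooth $\phi\neq0$, vanishing near $z=0$ and $z=L$, for which all three inequalities hold with $\gtrsim$ in place of $\lesssim$.
\end{enumerate}
\end{theorem}

Thus the Korn constant $K(V)=\inf\{\|e\|^2/\|\nabla\phi\|^2:\phi\in V,\ \nabla\phi\ne0\}$ is of exact order $h^{3/2}$ for every space $V$ with
\[
\{\phi=0\text{ at }z=0,L\}\subset V\subset\{v=0\text{ at }z=0,L\}.
\]

\paragraph{Previous results.}
Grabovsky and Harutyunyan \cite[Theorems 2.1--2.3]{GH14} proved \eqref{K1}--\eqref{K3}, and their sharpness, on the spaces
\[
V^1=\{\phi=0\text{ at }z=0,\ u=v=0\text{ at }z=L\},\qquad
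V^2=\{v=w=0\text{ at }z=0,L\}.
\]
They also obtained \eqref{K1} on $V^*=\{v=w=0\text{ at }z=0,\ v=0\text{ at }z=L\}$, and noted that their method for \eqref{K3} does not apply there. Theorem~\ref{main} covers all of these spaces.

The difficult step in \cite{GH14} is a ``first-and-a-half'', or interpolation, Korn inequality on thin rectangles. Following Kondratiev and Oleinik \cite{KO}, one solves a Dirichlet problem to replace the normal displacement by a harmonic function, estimates the error, and then proves a sharp inequality for harmonic functions. This method was later extended to shells of zero Gaussian curvature \cite{GH18}, and by Harutyunyan to an interpolation inequality on general thin domains without boundary conditions \cite{H18,HLp}. A nonlinear version is proved in \cite{H19}, and buckling of non-circular cylinders is treated in \cite{HR}.

The shortest treatment of the harmonic estimate that I know is Yao's \cite{Yao}, in his proof of \eqref{K1} for clamped parabolic shells. It combines an interior estimate, a Hardy-type inequality and a weighted Caccioppoli inequality. It still requires the harmonic replacement. It also assumes that the normal displacement vanishes on the edge, which excludes $V^2$.

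\paragraph{What is new.}
The main contribution is the proof of the interpolation inequality, Lemma~\ref{lem}. Inequalities of this form are known \cite{GH14,H18}. Here they follow in a few lines from the identity \eqref{key}, with no auxiliary boundary value problem, harmonic function, covering argument or classical Korn inequality. The lemma applies directly to the true gradient \eqref{grad}. So the usual passage to a simplified gradient and back, which requires $h$ to be small, also disappears.

The second new step is a splitting of $u$ at the axial frequency $h^{-1/2}$. It proves \eqref{K3} for all the boundary conditions at once, without extending $\phi$ beyond the ends. To my knowledge \eqref{K3} is new under the hypothesis of Theorem~\ref{main}(a), and even on $V^*$.

From \cite{GH14} I keep the treatment of the three off-diagonal pairs in \eqref{grad} one at a time, the two integrations by parts in Proposition~\ref{prop}, the use of axial Fourier modes for \eqref{K3}, and the form of the test field. The use of rescaled copies of a displacement is in the spirit of Nitsche's proof of Korn's second inequality \cite{N}. No result of these papers is used below.

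\paragraph{Tools.}
Besides the Cauchy--Schwarz inequality and, for \eqref{K3}, Parseval's identity, we use two elementary facts. The first is Poincar\'e's inequality on an interval of length $d$: if $g$ has mean zero or vanishes at an endpoint, then $\|g\|\le d\|g'\|$. The second is the identity
\begin{equation}\label{swap}
(f_x,g_y)=(f_y,g_x),\qquad f,g\in H^1(\Omega).
\end{equation}
It holds if each of the two coordinates $x,y$ is either $\theta$, or a coordinate at both ends of which one of $f,g$ vanishes. For smooth functions it follows by integrating $f_xg_y-f_yg_x=(fg_y)_x-(fg_x)_y$, and in general by density.

\section{The interpolation inequality}

Let $g$ be a function on an interval $(a,b)$ of length $d$. Stretch each half of it to the whole interval:
\[
g^-(x)=g\Big(\frac{a+x}2\Big),\qquad g^+(x)=g\Big(\frac{x+b}2\Big).
\]
Define operators on $L^2(a,b)$ by
\[
Tg=\frac{b-x}{d}\,g^-+\frac{x-a}{d}\,g^+,\qquad Dg=g^+-g^-,\qquad P=1-T,\qquad S=1-\tfrac12T .
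\]
Since $\|g^-\|^2+\|g^+\|^2=2\|g\|^2$ and $|Tg|^2\le|g^-|^2+|g^+|^2$, we have $\|T\|\le\sqrt2$, and
\begin{equation}\label{bounds}
\|D\|\le2,\qquad\|P\|\le3,\qquad\|S\|\le2,\qquad (g,Sg)\ge\tfrac14\|g\|^2 .
\end{equation}
Both $P$ and $D$ annihilate constants. For $g\in H^1(a,b)$, the definition and the chain rule give
\begin{equation}\label{chain}
Pg=0\ \text{ at $a$ and $b$},\qquad (Pg)'=Sg'-\frac1d\,Dg .
\end{equation}
On $\Omega$ we let these operators act in one variable. They then preserve $H^1(\Omega)$ and commute with derivatives in the other variables. An expression such as $Sg_r$ means $S(g_r)$.

\begin{lemma}\label{lem}
Let $f,g\in H^1(\Omega)$.
\begin{enumerate}
\item[(a)] Let $y=\theta$, or let $y=z$ and $f=0$ at $z=0,L$. For every $c\in L^2(\Omega)$ independent of $r$,
\[
\|g_r\|^2\le64\,\|f_y+g_r\|^2+24\Big(\|f_r\|+\frac{\|f\|}h\Big)\|g_y-c\| .
\]
\item[(b)] Without any boundary conditions, and with an absolute constant $C$,
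\[
\|g_r\|^2\le C\bigg(\|f_z+g_r\|^2+\frac{\|f\|^2}{L^2}+\Big(\|f_r\|+\frac{\|f\|}h\Big)\|g_z\|\bigg).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the operators act in $r$, so that $d=h$. By \eqref{chain}, \eqref{swap} and an integration by parts in $y$,
\begin{equation}\label{key}
(f_y,Sg_r)=\big(f_y,(Pg)_r\big)+\frac1h(f_y,Dg)=(f_r,Pg_y)-\frac1h(f,Dg_y).
\end{equation}
On the right we may replace $g_y$ by $g_y-c$. Hence, by \eqref{bounds},
\begin{align*}
\tfrac14\|g_r\|^2\le(g_r,Sg_r)&=(f_y+g_r,Sg_r)-(f_y,Sg_r)\\
&\le2\|f_y+g_r\|\,\|g_r\|+3\Big(\|f_r\|+\frac{\|f\|}h\Big)\|g_y-c\| .
\end{align*}
The first term on the last line is at most $\frac18\|g_r\|^2+8\|f_y+g_r\|^2$, and (a) follows.

(b) Now let the operators act in $z$, so that $d=L$. Put $F=Pf$ and $G=Sg=\frac12(g+Pg)$. By \eqref{chain}, $F$ vanishes at $z=0,L$, and
\[
F_z+G_r=S(f_z+g_r)-\frac1L\,Df,\qquad 2G_z=g_z+Sg_z-\frac1L\,D(g-\bar g),
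\]
where $\bar g$ is the mean of $g$ in $z$. So \eqref{bounds} and Poincar\'e's inequality give
\[
\|F_z+G_r\|\le2\|f_z+g_r\|+\frac2L\|f\|,\qquad\|G_z\|\le3\|g_z\| .
\]
Also by \eqref{bounds}, $\|F\|\le3\|f\|$, $\|F_r\|\le3\|f_r\|$ and $\|g_r\|\le4\|Sg_r\|=4\|G_r\|$. Now apply (a) to $F,G$ with $y=z$ and $c=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}(a)}

We collect all the strains except $u_z+w_r$ in the quantity $E=E(\phi)\ge0$ defined by
\begin{equation}\label{E}
E^2=\|u_r\|^2+\|v_\theta+u\|^2+\|w_z\|^2+\Big\|v_r+\frac{u_\theta-v}r\Big\|^2+\Big\|v_z+\frac{w_\theta}r\Big\|^2 .
\end{equation}
By \eqref{grad}, $E+\|u_z+w_r\|\lesssim\|e\|$. Put $N=E+\|u\|$, and note that $E^2\le EN$.

\begin{proposition}\label{prop}
Suppose that $v=0$ at $z=0,L$, and that $\|v\|\le\ell\|v_z\|$ with $0<\ell\le L$. Then
\[
\|v_z\|^2\lesssim EN,\qquad\|v_r\|^2+\|u_\theta\|^2\lesssim\frac{EN}h,\qquad N\lesssim\Big(1+\frac\ell{\sqrt h}\Big)E .
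\]
\end{proposition}

\begin{proof}
By \eqref{swap}, $(v_z,w_\theta)=(v_\theta,w_z)$. Since $\|v_\theta\|\le N$,
\[
\tfrac12\|v_z\|^2\le(v_z,rv_z)=(v_z,rv_z+w_\theta)-(v_\theta,w_z)\le\tfrac32E\|v_z\|+EN .
\]
This gives the first estimate.

Next apply Lemma~\ref{lem}(a) with $y=\theta$, $f=u/r$, $g=v$ and $c=-\bar u$, where $\bar u$ is the mean of $u$ in $r$. We have $\|f_r\|+\|f\|/h\lesssim N/h$, and
\begin{equation}\label{inputs}
\|f_\theta+g_r\|\le E+2\ell\|v_z\|\lesssim\sqrt{EN},\qquad
\|g_\theta-c\|\le\|v_\theta+u\|+\|u-\bar u\|\le2E .
\end{equation}
So $\|v_r\|^2\lesssim EN/h$. The same bound follows for $u_\theta=r(f_\theta+g_r)-rv_r$.

Finally, integrating by parts in $\theta$ and using the first two estimates,
\[
\|u\|^2=(u,v_\theta+u)+(u_\theta,v)\le EN+\ell\,\|u_\theta\|\,\|v_z\|\lesssim\Big(1+\frac\ell{\sqrt h}\Big)EN .
\]
Hence $N^2\lesssim(1+\ell/\sqrt h)EN$, which gives the third estimate.
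\end{proof}

\begin{proof}[Proof of \eqref{K1} and \eqref{K2}]
By Poincar\'e's inequality, Proposition~\ref{prop} applies with $\ell=L$. It gives
\[
N\lesssim h^{-1/2}E,\qquad\|v_z\|^2\lesssim h^{-1/2}E^2,\qquad\|v_r\|^2\lesssim h^{-3/2}E^2 .
\]
In particular \eqref{K2} holds. Lemma~\ref{lem}(b) with $f=u$ and $g=w$ gives
\[
\|w_r\|^2\lesssim\|e\|^2+N^2+EN/h\lesssim h^{-3/2}\|e\|^2 .
\]
Each symmetric pair of off-diagonal entries in \eqref{grad} contains one of $v_r,v_z,w_r$. Therefore $|\nabla\phi|^2\lesssim|e|^2+v_r^2+v_z^2+w_r^2$, and \eqref{K1} follows.
\end{proof}

\begin{proof}[Proof of \eqref{K3}]
For $k\in\{\pi/L,2\pi/L,\dots\}$, let $\Sigma_k$ and $\Gamma_k$ be the orthogonal projections of $L^2(\Omega)$ onto the functions of the form $a(r,\theta)\sin kz$ and $a(r,\theta)\cos kz$, respectively. They preserve $H^1(\Omega)$, and they commute with $\partial_r$, $\partial_\theta$ and multiplication by $1/r$. Put
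\[
\phi^k=(u^k,v^k,w^k)=(\Sigma_ku,\ \Sigma_kv,\ \Gamma_kw),\qquad E_k=E(\phi^k).
\]
Integration by parts in $z$ gives $(w^k)_z=\Sigma_kw_z$, because $\sin kz$ vanishes at the ends, and $(v^k)_z=\Gamma_kv_z$, because $v$ does. So passing from $\phi$ to $\phi^k$ applies $\Sigma_k$ to the first four functions in \eqref{E} and $\Gamma_k$ to the fifth. No boundary condition on $u$ is needed, since $u_z$ does not occur in \eqref{E}. Bessel's inequality, and Proposition~\ref{prop} for $\phi^k$ with $\ell=1/k$, give
\[
\sum_kE_k^2\le E^2,\qquad\|u^k\|\lesssim\Big(1+\frac1{k\sqrt h}\Big)E_k .
\]
Split $u=p+q$, where $p=\sum_{k\le h^{-1/2}}u^k$. This sum is finite, so $p,q\in H^1(\Omega)$. The sines form an orthogonal basis of $L^2(0,L)$, so
\[
\|p_z\|^2=\sum_{k\le h^{-1/2}}k^2\|u^k\|^2\lesssim\frac{E^2}h,\qquad
\|q\|^2=\sum_{k>h^{-1/2}}\|u^k\|^2\lesssim E^2,\qquad\|q_r\|\le\|u_r\|\le E .
\]
Lemma~\ref{lem}(b) with $f=q$ and $g=w$ now yields
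\[
\|w_r\|^2\lesssim\|(u_z+w_r)-p_z\|^2+\frac{E^2}h\lesssim\frac{\|e\|^2}h .
\]
Since $\|u_z\|\le\|u_z+w_r\|+\|w_r\|$, this proves \eqref{K3}.
\end{proof}

\section{Proof of Theorem~\ref{main}(b)}

We use the ansatz of \cite{GH14} with a single circumferential frequency. Fix a nonzero $\chi\in C_c^\infty(0,L)$, and put
\[
t=r-1,\qquad n=\lfloor h^{-1/4}\rfloor+1\ge2,\qquad\mu=n-1/n .
\]
Both $n$ and $\mu$ are comparable to $h^{-1/4}$. Let
\[
u=\chi(z)\cos n\theta,\qquad v=\Big(t\mu-\frac1n\Big)\chi(z)\sin n\theta,\qquad w=-\Big(t+\frac1{n^2}\Big)\chi'(z)\cos n\theta .
\]
Then $u_r$, $u_z+w_r$ and $v_r+(u_\theta-v)/r$ vanish identically. The other three strains are
\[
v_\theta+u=tn\mu\,\chi\cos n\theta,\quad
w_z=-\Big(t+\frac1{n^2}\Big)\chi''\cos n\theta,\quad
v_z+\frac{w_\theta}r=t\mu\Big(1+\frac1r\Big)\chi'\sin n\theta .
\]
As $|t|\le h/2$, we get $|e|\lesssim\sqrt h$ pointwise, so $\|e\|^2\lesssim h^2$. On the other hand, $\int_It\,dr=0$ implies $\int_I(t\mu-1/n)^2\,dr\ge h/n^2$. Thus
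\[
\|\nabla\phi\|^2\ge\|v_r\|^2\gtrsim h\mu^2\gtrsim h^{1/2},\qquad
\|v_z\|^2\gtrsim\frac h{n^2}\gtrsim h^{3/2},\qquad\|u_z\|^2\gtrsim h .
\]
Comparing with $\|e\|^2\lesssim h^2$ gives the three reverse inequalities. Since $(u_\theta-v)/r=-v_r$, this entry of the gradient also attains the exponent in \eqref{K1}. \qed

\begin{remark}[Dependence on the length]
If $\sqrt h\le L\le1/\sqrt h$, the same proof shows that the best constants in \eqref{K1}, \eqref{K2} and \eqref{K3} are, up to absolute factors,
\[
Lh^{-3/2},\qquad Lh^{-1/2},\qquad h^{-1}.
\]
For the upper bounds, the first quantity in \eqref{inputs} is at most $C\sqrt{EN/h}$ with $C$ absolute, because $\ell\le h^{-1/2}$. So Proposition~\ref{prop} holds with absolute constants, and $N\le CLh^{-1/2}E$. Since $L^{-2}\le h^{-1}$, the proof of \eqref{K3} bounds $\|w_r\|^2$ and $\|u_z\|^2$ by $C\|e\|^2/h$ with $C$ absolute.

For the lower bounds, take $\chi(z)=\chi_0(z/L)$ with $\chi_0$ fixed, and $n=\lfloor(hL^2)^{-1/4}\rfloor+1$. Then $|e|^2\le Ch/L^2$, while the mean squares of $v_r$, $v_z$ and $u_z$ are at least absolute multiples of $n^2$, $(nL)^{-2}$ and $L^{-2}$.

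In particular, the constant in the bound $K\le Ch^{3/2}$, which is called absolute in \cite[Theorem 2.1]{GH14}, has to depend on $L$ as $L\to0$. For $L\ge1$ it is absolute, as one sees by fixing $\chi$ with support in $(0,1)$.
\end{remark}

\end{document}
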